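\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\gr}{{\rm gr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\title{The Double Box Motive by One Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single change of variables gives an elementary proof, with explicit equations for the curve, of Bloch's theorem that the weight five cohomology of the generic double box hypersurface comes from an elliptic curve.
\end{abstract}

\noindent{\it Key words:} Symanzik polynomial; double box graph; elliptic curve; mixed Hodge structure

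\section{Introduction}\label{S1}

A singular cubic hypersurface is a little like a knotted shoelace. One can pick at the knots one at a time, but first it is worth looking for a loose end. For the cubic of the double box graph, the loose end is the fact that the quadratic form on four-dimensional space-time can be written as a pairing between two planes.

The double box is a hexagon with edges $1,2,3,5,6,7$ together with a chord $4$ (Figure~\ref{fig1}). Each edge has a mass, and at each vertex there enters a momentum in $\C^4$, the six momenta adding up to zero. The massive second Symanzik polynomial $\Psi$ (Appendix~\ref{app}) defines a singular cubic fivefold $X=X_{3,1,3}\subset\P^6$. Bloch's theorem \cite[Theorem~1.1]{B} says that for generic masses and momenta, $\gr^W_5H^5(X,\Q)$ is a twist of the first cohomology of an elliptic curve. His argument resolves the singularities of $X$ and computes Hodge numbers from the pole order filtration, and it leaves the curve unspecified. Doran, Harder and Vanhove \cite{DHV} gave a second proof, which does describe the curve. They apply a birational transformation, keep track of mixed Tate contributions, and use a general analysis of the Hodge theory of quadric fibrations.

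Space-time dimension $D=4$ is the case in which \cite[Appendix~A]{B} asserts its genericity hypothesis, and it is the case treated here. The dimension matters: by \cite{DHV}, for $D\ge 6$ one finds a curve of genus~$2$ instead.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.1]
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw (90:1)--(270:1);
\foreach \x in {30,90,150,210,270,330} {\draw (\x:1)--(\x:1.45); \fill (\x:1) circle (0.04);}
\node at (240:1.08) {\small 1}; \node at (180:1.08) {\small 2}; \node at (120:1.08) {\small 3};
\node at (60:1.08) {\small 5}; \node at (0:1.08) {\small 6}; \node at (300:1.08) {\small 7};
\node at (0.17,0) {\small 4};
\end{tikzpicture}
\caption{The double box, drawn as a hexagon with a chord.}\label{fig1}
\end{figure}

Throughout, \emph{generic} means outside a proper Zariski closed set of masses and momenta. We prove Bloch's theorem in the following form.

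\begin{thm}\label{main}
For generic masses and momenta, the three equations \eqref{fgh} define an elliptic curve $E\subset\P^2\times\P^2$, and
\[
\gr^W_5H^5(X,\Q)\cong H^1(E,\Q(-2)).
\]
Every other piece $\gr^W_iH^n(X,\Q)$ is a direct sum of Tate Hodge structures.
\end{thm}

There are three steps.
\begin{enumerate}\itemsep=0pt
\setlength{\leftskip}{0.6cm}
\item[\textit{Step} 1.] One substitution turns $\Psi$ into $(st-z^2)(sf+tg+zh)$, where $s,t,z$ are homogeneous coordinates on $\P^2$ and $f,g,h$ are functions on $\A^4$ (Section~\ref{S2}).
\item[\textit{Step} 2.] The locus $f=g=h=0$ is the affine part $E^\circ$ of a smooth curve $E$ of type $(2,2)$ on a product of two conics (Section~\ref{S3}).
\item[\textit{Step} 3.] We pass from $X$ to $\A^2\times E$ by adding and removing pieces whose cohomology is mixed Tate (Sections~\ref{S4} and~\ref{S5}).
\end{enumerate}

Beyond the formalism of mixed Hodge structures, the only cohomological tools are the long exact sequence with compact supports and the K\"unneth formula. We need neither the singular locus of $X$, nor a resolution, nor the theory of quadric fibrations. No result of \cite{B} or \cite{DHV} is used, and all calculations are done by hand below.

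The ingredients have a history. Eliminating variables that occur linearly is a standard way to treat graph hypersurfaces \cite{St,BEK}, and working up to mixed Tate pieces is also the strategy of \cite{DHV}. The closest antecedent of Step~1 is the argument of Brown, Schnetz and Yeats \cite[Section~3]{BSY}. They split the metric in the same way, in order to compare point counts in momentum space with those of the first Symanzik hypersurface. Finally, $E^\circ$ turns out to be the maximal cut of the graph. Physicists know that such cuts have genus one; see \cite{CL} for massless edges, \cite{SZ} for a massive case, and \cite{FVVH} for a comparison of several models of the massless curve. What is added here is the factorization of Step~1 and its use to compute the cohomology of $X$.

Each point of $E^\circ$ gives a plane contained in $X$, so the proof exhibits a family of planes over a curve, as anticipated in \cite[Section~1]{B}. Section~\ref{S6}, which is not needed for Theorem~\ref{main}, relates $E$ to the maximal cut and to resolutions of $X$.

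\section{The substitution}\label{S2}

Choose points $p_1,p_2,p_3,p_5,p_6,p_7\in\C^4$, one for each side of the hexagon, whose successive differences are the external momenta. They are unique up to a common translation. Put $p_4=0$ and
\begin{gather*}
s=x_1+x_2+x_3+x_4,\qquad t=x_4+x_5+x_6+x_7,\qquad z=x_4,\\
A=\sum_{i=1}^3x_ip_i,\qquad B=\sum_{j=5}^7x_jp_j,\qquad L=\sum_{e=1}^7\big(m_e^2+p_e^2\big)x_e .
\end{gather*}
By Proposition~\ref{sym}, the two Symanzik polynomials are
\begin{equation}\label{psi0}
\phi=st-z^2,\qquad \Psi=\phi L-tA^2-2z\,A\cdot B-sB^2 .
\end{equation}

Write $\C^4=\C^2\oplus\C^2$ in such a way that the quadratic form is $(v,w)^2=v^\top w$. For generic momenta, the triples $p_1,p_2,p_3$ and $p_5,p_6,p_7$ span two affine planes which meet in exactly one point, and each plane projects isomorphically onto the first summand $\C^2$. Translate the six points so that the planes meet at the origin. The planes are then the graphs of $2\times2$ matrices $M$ and $N$, and
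\[
A=(a,Ma),\qquad B=(b,Nb),\qquad \det(M-N)\ne0 .
\]
Here $a$ and $b$ are columns of two linear forms in the $x_e$. Since neither triple is collinear, $(s,t,z,a,b)$ is a system of homogeneous coordinates on $\P^6$. In these coordinates
\begin{gather}
\Psi=\phi L-(ta+zb)^\top Ma-(za+sb)^\top Nb,\label{psi}\\
L=\alpha s+\beta t+\gamma z+c^\top a+d^\top b\nonumber
\end{gather}
for certain $\alpha,\beta,\gamma\in\C$ and $c,d\in\C^2$.

\begin{Remark}\label{generic}
The triple $(M,N,L)$ depends rationally on the masses and momenta. Every triple with $\det(M-N)\neq0$ occurs: take three non-collinear points on each of the two graphs, and then choose the seven masses so as to obtain $L$. So any nonempty Zariski open condition on $(M,N,L)$ holds for generic masses and momenta.
\end{Remark}

Let $\P^2$ have coordinates $(s:t:z)$, and let $\A^4=\A^2\times\A^2$ have coordinates $(k,l)$. Define a morphism $\sigma\colon\P^2\times\A^4\to\P^6$ by keeping $s,t,z$ and setting
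\begin{equation}\label{sub}
a=sk-zl,\qquad b=tl-zk .
\end{equation}
Then
\begin{equation}\label{inv}
ta+zb=\phi k,\qquad za+sb=\phi l ,
\end{equation}
and so \eqref{psi} factors:
\begin{equation}\label{factor}
\sigma^*\Psi=\phi\cdot\big(L-k^\top Ma-l^\top Nb\big)=\phi\cdot(sf+tg+zh),
\end{equation}
where
\begin{equation}\label{fgh}
\begin{gathered}
f=\alpha+c^\top k-k^\top Mk,\qquad g=\beta+d^\top l-l^\top Nl,\\
h=\gamma-d^\top k-c^\top l+k^\top\big(M+N^\top\big)l .
\end{gathered}
\end{equation}
Let $Y\subset\P^2\times\A^4$ be the hypersurface $sf+tg+zh=0$. Write $X_0\subset X$ and $Y_0\subset Y$ for the closed subsets where $\phi=0$.

\begin{prop}\label{iso}
The map $\sigma$ induces an isomorphism $Y-Y_0\cong X-X_0$.
\end{prop}
\begin{proof}
Where $\phi\ne0$, the equations \eqref{sub} have a unique solution $(k,l)$, given by \eqref{inv}. So $\sigma$ is an isomorphism there. Now apply \eqref{factor}.
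\end{proof}

\section{The curve}\label{S3}

Let $C\colon f(k)=0$ and $C'\colon g(l)=0$ be the two affine conics, and let $E^\circ\subset C\times C'$ be given by $h=0$. Homogenize $f,g,h$ to forms of bidegrees $(2,0)$, $(0,2)$, $(1,1)$ on $\P^2\times\P^2$. This gives projective conics $\overline C$, $\overline C{}'$ and a subscheme $E\subset\overline C\times\overline C{}'$.

\begin{prop}\label{curve}
For generic masses and momenta, $\overline C$ and $\overline C{}'$ are smooth, $E$ is a smooth connected curve of genus one, and $E-E^\circ$ is finite.
\end{prop}
\begin{proof}
Suppose that the conics are smooth and that $h$ cuts out a smooth divisor on their product. This divisor has type $(2,2)$ on $\overline C\times\overline C{}'\cong\P^1\times\P^1$. So it is connected of genus one, and it meets the rulings at infinity in finitely many points.

Our supposition is a Zariski open condition on $(M,N,L)$, so by Remark~\ref{generic} one example is enough. Take
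\[
M=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad N=-M^\top,\qquad L=z+a_1+a_2+b_1+b_2 .
\]
Then
\[
f=k_1+k_2-k_1k_2,\qquad g=l_1+l_2+l_1l_2,\qquad h=1-k_1-k_2-l_1-l_2 .
\]
The conics are smooth, with parametrizations $k=(\xi+1,\xi^{-1}+1)$ and $l=(\eta-1,\eta^{-1}-1)$. The curve $E$ becomes
\[
\xi+\xi^{-1}+\eta+\eta^{-1}=1,\qquad\text{that is,}\qquad (\xi+\eta)(1+\xi\eta)=\xi\eta .
\]
It is smooth in the torus, since the critical values of $\xi+\xi^{-1}+\eta+\eta^{-1}$ are $0$ and $\pm4$. Its only other points in $\P^1\times\P^1$ are the four with $\xi,\eta\in\{0,\infty\}$. These are permuted transitively by the symmetries $\xi\mapsto\xi^{-1}$ and $\eta\mapsto\eta^{-1}$, and at $(0,0)$ the equation has the nonzero linear term $\xi+\eta$.
\end{proof}

\section{Tate pieces}\label{S4}

Varieties may be reducible, and cohomology has rational coefficients. We use the following standard facts from Deligne's theory; see \cite[Sections~3.1 and~5.5]{PS}. The groups $H^n_c(V)$ of a complex variety carry mixed Hodge structures, and $H^n_c(V)=H^n(V)$ if $V$ is projective. The K\"unneth isomorphism respects these structures. So does the exact sequence
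\begin{equation}\label{les}
\cdots\to H^n_c(V-S)\to H^n_c(V)\to H^n_c(S)\to H^{n+1}_c(V-S)\to\cdots
\end{equation}
for $S\subset V$ closed. Finally, the functors $H\mapsto H^{p,q}=\gr_F^p\gr^W_{p+q}H_\C$ on mixed Hodge structures are exact.

Call $V$ \emph{Tate} if $H^n_c(V)^{p,q}=0$ for all $n$ and all $p\ne q$.

\begin{lem}\label{cut}
Let $V'\subset V$ be open or closed, and suppose that $V-V'$ is Tate. Then for all $n$ the natural map between $H^n_c(V')$ and $H^n_c(V)$ is an isomorphism on the $(p,q)$ parts with $p\ne q$. In particular it induces an isomorphism of Hodge structures on $\gr^W_5$, and $V$ is Tate if and only if $V'$ is.
\end{lem}
\begin{proof}
Take $(p,q)$ parts in \eqref{les}, and note that $p+q=5$ forces $p\ne q$.
\end{proof}

Affine spaces are Tate, and so are products of Tate varieties. By the lemma, so are $\G$, $\P^n$, the rational curves $C$ and $C'$, and their complements in $\A^2$.

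\begin{lem}\label{quad}
For any $r\in\C[s^{\pm1},w_1,w_2]$, the variety
\[
V_r=\big\{(s,v,w)\in\G\times\A^2\times\A^2 : v^\top w=r(s,w)\big\}
\]
is Tate.
\end{lem}
\begin{proof}
Where $w_1\ne0$, solve for $v_1$ to get $\G^2\times\A^2$. Where $w_1=0$ and $w_2\ne0$, solve for $v_2$ to get $\G^2\times\A^1$. Where $w=0$, we have the product of $\A^2$ with $\{s: r(s,0)=0\}$, and this set is finite or all of $\G$.
\end{proof}

\begin{prop}\label{boundary}
$X_0$ and $Y_0$ are Tate.
\end{prop}
\begin{proof}
First consider the parts where $z\ne0$. Normalize $z=1$, so that $t=s^{-1}$. By \eqref{psi}, the equation of $X_0$ is
\[
(a+sb)^\top(Ma+sNb)=0 .
\]
Put $v=a+sb$ and $w=Ma+sNb$. Since $w-Nv=(M-N)a$, we may use $(s,v,w)$ as coordinates, and we get $V_r$ with $r=0$.

On $Y_0$, the equations \eqref{sub} give $l=sk-a$ and $b=-s^{-1}a$. Use $(s,k,a)$ as coordinates. By \eqref{factor}, the equation of $Y_0$ is
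\[
k^\top(M-N)a=L-s^{-1}a^\top Na ,
\]
and the right side involves only $s$ and $a$. With $v=k$ and $w=(M-N)a$, this is again of the form~$V_r$.

Now consider the parts where $z=0$, so that $st=0$. The locus $s=t=0$ contributes $\P^3$ to $X_0$ and nothing to $Y_0$. The locus $s=1$, $t=0$ contributes $\A^2\times\{b^\top Nb=0\}$ to $X_0$ and $C\times\A^2$ to $Y_0$. Both are Tate, because the zero set of a binary quadratic form is a line, two lines, or $\A^2$. The locus $s=0$, $t=1$ is symmetric.
\end{proof}

\section[The computation]{The computation of $\boldsymbol{\gr^W_5H^5(X)}$}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y_1\subset Y$ be the closed subset $f=g=0$. It is defined in $\P^2\times C\times C'$ by $zh=0$, so its open part $z\ne0$ is $\A^2\times E^\circ$. Proposition~\ref{iso} gives a chain
\[
X\ \supset\ X-X_0\ \cong\ Y-Y_0\ \subset\ Y\ \supset\ Y_1\ \supset\ \A^2\times E^\circ\ \subset\ \A^2\times E
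\]
with five inclusions, each of them open or closed. We check that the five complements are Tate.

The first two are $X_0$ and $Y_0$, covered by Proposition~\ref{boundary}. For the third, $Y-Y_1$, solve $sf+tg+zh=0$ for $s$ where $f\ne0$, and for $t$ where $f=0$ and $g\ne0$. This cuts $Y-Y_1$ into
\[
\P^1\times(\A^2-C)\times\A^2\qquad\text{and}\qquad\P^1\times C\times(\A^2-C').
\]
The fourth is $\P^1\times C\times C'$. The fifth is a finite disjoint union of copies of $\A^2$.

Thus Lemma~\ref{cut} applies at every link. By K\"unneth, $H^n_c(\A^2\times E)=H^{n-4}(E)(-2)$, and hence
\[
\gr^W_5H^5(X)\cong\gr^W_5H^5_c(\A^2\times E)=H^1(E)(-2).
\]
By Proposition~\ref{curve}, $E$ is an elliptic curve. The same lemma shows that $H^n(X)^{p,q}=0$ for $p\neq q$ unless $n=p+q=5$, which is the last assertion of the theorem.
\end{proof}

\section{The curve in more detail}\label{S6}

We first explain where the substitution \eqref{sub} comes from. For loop momenta $\kappa=(k,k')$ and $\lambda=(l,l')$ in $\C^2\oplus\C^2$, the inverse propagators are
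\[
D_i=(\kappa-p_i)^2+m_i^2,\qquad D_4=(\kappa-\lambda)^2+m_4^2,\qquad D_j=(\lambda-p_j)^2+m_j^2,
\]
with $i=1,2,3$ and $j=5,6,7$. Their common zero set in $\A^8$ is the \emph{maximal cut}.

\begin{prop}
The projection $(\kappa,\lambda)\mapsto(k,l)$ maps the maximal cut isomorphically onto $E^\circ$.
\end{prop}
\begin{proof}
Expanding, we find
\begin{align*}
\sum x_eD_e&=s\kappa^2-2z\,\kappa\cdot\lambda+t\lambda^2-2\kappa\cdot A-2\lambda\cdot B+L\\
&=sf+tg+zh+(a-sk+zl)^\top\big(c-M^\top k-k'\big)+(b-tl+zk)^\top\big(d-N^\top l-l'\big).
\end{align*}
This linear form in $(s,t,z,a,b)$ vanishes identically if and only if $k'=c-M^\top k$, $l'=d-N^\top l$ and $f=g=h=0$.
\end{proof}

So \eqref{sub} is the condition for $\sum x_eD_e$ to be independent of $k'$ and $l'$.

In \cite{B} the elliptic curve is introduced through $H^5$ of a resolution of $X$. This gives the same Hodge structure.

\begin{prop}
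Let $\pi\colon Z\to X$ be a morphism from a smooth projective variety which is an isomorphism over the complement of a closed set $S\subset X$. If $S$ and $\pi^{-1}(S)$ are Tate, then $H^5(Z)\cong\gr^W_5H^5(X)\cong H^1(E)(-2)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{cut} to the inclusions of $X-S$ in $X$ and in $Z$, and use that $H^5(Z)$ is pure of weight $5$.
\end{proof}

\begin{Remark}
The hypothesis holds for any resolution of the shape described in \cite{B}. There $S$ consists of two conics and finitely many points, the fibres over $S$ are quadrics in a projective bundle, and the general fibre over each conic is a smooth quadric threefold. Every single quadric is Tate, being a disjoint union of affine spaces. Over an open set $U$ of a conic where the family is smooth, the Leray--Hirsch theorem gives the cohomology of $U\times\P^3$, which is Tate as well.

Note that $S$ must contain the two points $\phi=L=0$, $a=b=0$, which are singular on $X$ by \eqref{psi}. They lie off the hyperplane $x_4=0$ and should be added to the list in \cite[Proposition~2.1]{B}.
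\end{Remark}

\appendix
\section{The Symanzik polynomials}\label{app}

We follow the conventions of \cite{B}. The polynomial $\phi$ is the sum of $x_ex_{e'}$ over the pairs of edges whose removal leaves a tree. The polynomial $\psi$ is a sum over the triples of edges whose removal leaves two trees. Such a triple contributes $x_ex_{e'}x_{e''}$ times the square of the total momentum entering either tree. Finally
\[
\Psi=\Big(\sum m_e^2x_e\Big)\phi+\psi .
\]
The next formula is the two-loop case of a classical one. We include the verification.

\begin{prop}\label{sym}
For the double box, $\phi$ and $\Psi$ are given by \eqref{psi0}.
\end{prop}
\begin{proof}
Let $i,i'$ run over $\{1,2,3\}$ and $j,j'$ over $\{5,6,7\}$. Put
\[
u=\sum x_i=s-z,\qquad u'=\sum x_j=t-z,\qquad \rho=\sum x_ip_i^2,\qquad \rho'=\sum x_jp_j^2 .
\]
Removing a set of edges destroys all loops exactly when the set meets at least two of the chains $\{1,2,3\}$, $\{4\}$, $\{5,6,7\}$. Hence $\phi=uu'+z(u+u')=st-z^2$.

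A triple contributing to $\psi$ either contains two edges $e,e'$ of the same chain, or consists of $e=i$, $e'=j$ and the chord. In both cases one of the trees is an arc of the hexagon between $e$ and $e'$, and the momentum entering it is $\pm(p_e-p_{e'})$. Therefore
\begin{align*}
\psi&=t\sum_{i<i'}(p_i-p_{i'})^2x_ix_{i'}+s\sum_{j<j'}(p_j-p_{j'})^2x_jx_{j'}+z\sum_{i,j}(p_i-p_j)^2x_ix_j\\
&=t\big(u\rho-A^2\big)+s\big(u'\rho'-B^2\big)+z\big(u'\rho+u\rho'-2A\cdot B\big).
\end{align*}
Since $tu+zu'=su'+zu=\phi$, this equals $(\rho+\rho')\phi-tA^2-2z\,A\cdot B-sB^2$. Adding the mass term gives \eqref{psi0}.
\end{proof}

\end{document}
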